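# Parametric statistics of individual scattering phase shifts and the exact condition for their universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an arbitrary Hamiltonian, subject to a Gaussian perturbation and coupled to continua via $M$ generic channels. With or without time-reversal symmetry, we prove that three properties are equivalent: the $S$-matrix at one energy obeys Poisson's kernel for every $M$; the levels obey Dyson statistics and remote levels are negligible; the whole dependence of $S$ on the energy and the perturbation is universal. For broken time-reversal symmetry we then express the joint distribution of any two labelled phase shifts, at two energies and two parameter values, through a Fredholm determinant. The correlation function of Fyodorov and Sommers follows from the second cumulant of this determinant, and is thereby proved for all such Hamiltonians.

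---

The $S$-matrix of a chaotic system fluctuates when the energy or an external parameter is changed, and so do its eigenphases, the scattering phase shifts. These fluctuations are believed to be universal; see [1] for a recent review.

Two descriptions are in use. The maximum-entropy approach [2] deals with a single energy and leads to Poisson's kernel. The Hamiltonian approach [3] replaces the closed system by a Gaussian random matrix and gives correlations as well. Within it, Fyodorov and Sommers [4] calculated by supersymmetry the parametric two-point function of the density of phase shifts for the Gaussian Unitary Ensemble (GUE). They deduced from it the distribution of the phase shift derivatives. This was extended to partly or fully preserved time-reversal symmetry (TRS) [5], and the joint distribution of $S$ and its first derivatives was found for ideal coupling [6].

Less is known about which Hamiltonians these results describe. Brouwer [7] conjectured that Dyson's level statistics suffice for Poisson's kernel. Fyodorov, Khoruzhenko and Nock [8] proved the kernel for unitary invariant ensembles. For one channel it holds for a wide class of spectra, chaotic or not [9]. Universality of correlations in invariant ensembles has been derived by supersymmetry [10].

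A second limitation is that a correlation of densities does not tell which phase shift has turned into which. For the levels of a closed system, the analogous question was answered by Smolyarenko and Simons [11].

In this paper we find a necessary and sufficient condition for the universality of all parametric correlations (Result A). We then calculate the distribution of individually followed phase shifts (Result B), which contains the main formula of [4] as a variance.

Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrix, deterministic or random, with eigenvalues $\varepsilon_n\neq0$. Energies are counted from the scattering energy, in units where the mean level spacing is $\pi$. Let $V$ be a Gaussian matrix of the same symmetry, with $\langle|V_{nm}|^2\rangle=1$ for $n\ne m$ and $\langle V_{nn}^2\rangle=2/\beta$. Let $W$ be an $N\times M$ matrix of independent standard Gaussian amplitudes, real or complex accordingly. The three matrices are independent. For coupling constants $\gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_M)>0$ we put

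$$K(\omega,x)=W^\dagger(\omega-H-xV)^{-1}W,\qquad S=\frac{1-i\gamma^{1/2}K\gamma^{1/2}}{1+i\gamma^{1/2}K\gamma^{1/2}}. \tag{1}$$

Here $\omega$ and $x$ are the scaled variables of [4], but we average over $V$, which is kept fixed there. If the law of $H$ is rotation invariant, $W$ may be replaced by any fixed matrix with $W^\dagger W=N$. Indeed, $W(W^\dagger W/N)^{-1/2}$ is uniformly distributed among such matrices, and $W^\dagger W/N\to1$.

We work in the eigenbasis of $H$, which does not change the laws of $V$ and $W$. The numbers $a_n=1/\varepsilon_n$ are labelled by $n=\pm1,\pm2,\dots$ according to sign, in order of decreasing modulus, and are padded with zeros. We define

$$p=\sum_n a_n,\qquad f(\omega,x)=\frac{\det(\omega-H-xV)}{\det(-H)}=\det[1-a(\omega-xV)]. \tag{2}$$

Both $f$ and $fK$ are polynomials in $\omega$ and $x$. By Dyson's process we mean the bulk limit of the circular ensemble of class $\beta$, with density $1/\pi$.

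**Result A.** *For $\beta=1,2$ the following properties of a sequence of Hamiltonians, $N\to\infty$, are equivalent.*

*(i) For every $M$, the law of $K(0,0)$ tends to the Lorentzian law with density $\propto\det(1+K^2)^{-(\beta M+2-\beta)/2}$. Equivalently, $S(0,0)$ obeys Poisson's kernel with $\langle S\rangle=(1-\gamma)/(1+\gamma)$.*

*(ii) The levels converge in law to Dyson's process, and the sums*

$$\sum_{|\varepsilon_n|>L}\varepsilon_n^{-1},\qquad \sum_{|\varepsilon_n|>L}\varepsilon_n^{-2} \tag{3}$$

*tend to zero in probability when first $N\to\infty$ and then $L\to\infty$.*

*(iii) For every $M$, the pair $(f,fK)$ converges in law, uniformly on compact sets of $(\omega,x)\in\mathbb C^2$, to the universal limit given by (4), (5) and (7) for Dyson's process.*

*When these hold, the joint law of $S$ and all its derivatives, at any finite set of real points $(\omega,x)$, has a limit independent of $H$.*

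Two ensembles with Dyson statistics will serve as references. One is the GUE with weight $\exp(-\mathrm{Tr}H^2/2N)$. The other is the Lorentzian ensemble, for which $U=(N-iH)(N+iH)^{-1}$ belongs to the circular ensemble. In both, the mean density is even and bounded uniformly in $N$; for the GUE the bound follows from Mehler's formula. In both,
$$\mathrm{Var}\sum_n F(\varepsilon_n)\le2\Big\langle\sum_n F(\varepsilon_n)^2\Big\rangle .$$
For the GUE this holds because the correlation kernel is a projection, and for the circular ensembles because $\langle|\mathrm{Tr}\,U^k|^2\rangle\le2N$ for $k\neq0$ [12]. Hence the mean moduli of the sums (3) are $O(L^{-1/2})$, and both ensembles satisfy (ii).

The same estimate shows that for Dyson's process $p$ exists as a principal-value sum. By truncating at $|\varepsilon_n|=L$ one sees that (ii) is exactly the convergence in law of $(p,a)$, in $\mathbb R\times\ell^2$, to the data of Dyson's process.

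The proof of Result A takes five steps. The limit of $f(\omega,0)$ is known for circular ensembles [13], and the spectrum of $H+xV$ has been studied in terms of similar data for $\beta=2$ [14]. We need the eigenvectors too, and use an expansion in principal minors, in the spirit of [15].

1\) We first expand $f$ in orthogonal terms. Let $V'$ be an independent copy of $V$, and let $u,u'$ be independent standard real Gaussian variables. The Wick ordering of a polynomial is ${:}F(V){:}=\langle F(V+iV')\rangle_{V'}$.

For any matrix $B$ one has $\langle\det(B+V')\rangle=\langle\det(B+iu)\rangle$. Indeed, only principal minors of $V'$ have nonzero mean, and for size $k$ this mean is the signed number of pairings, $\langle(iu)^k\rangle$. Thus ${:}\det(B+xV){:}=\langle\det(B+xV-xu)\rangle_u$. Since $\langle F(u+iu')\rangle=F(0)$ for polynomials, this inverts to
$$\det(B+xV)=\langle{:}\det(B+ixu+xV){:}\rangle_u .$$
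Expanding in the principal minors $\det V_I$, and writing $a_I=\prod_{n\in I}a_n$, we get

$$f(\omega,x)=\sum_I x^{|I|}\,a_I\,\langle\Phi_I(\omega+ixu)\rangle_u\;{:}\det V_I{:}\,, \tag{4}$$

$$\Phi_I(\zeta)=e^{-p\zeta}\prod_{n\in I}e^{\zeta a_n}\prod_{n\notin I}(1-\zeta a_n)e^{\zeta a_n}. \tag{5}$$

At finite $N$ the exponentials in (5) cancel. They are included so that (5) makes sense for every $(p,a)\in\mathbb R\times\ell^2$, with $V$ an infinite Gaussian matrix.

The variables ${:}\det V_I{:}$ are mutually orthogonal, because each monomial in $\det V_I$ involves exactly the indices in $I$. For $|I|=k$, Wick's theorem gives the mean square $\sum_{\sigma\in S_k}(2/\beta)^{\mathrm{cycles}(\sigma)}\le(k+1)!$.

2\) Next we show that (4) is continuous in $(p,a)$. Take a deterministic sequence converging in $\mathbb R\times\ell^2$, with a common $V$, and let $|\omega|,|x|\le R$. Choose a finite set $\Lambda$ such that $\sum_{n\notin\Lambda}a_n^2\le\kappa=1/(2eR^2)$ along the whole sequence. The inequalities $|(1-z)e^z|\le e^{|z|^2/2}$ and $|e^z|\le e^{(1+|z|^2)/2}$ give
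$$|\Phi_I(\zeta)|\le\exp\left(C|\zeta|+\kappa|\zeta|^2/2+|I|/2\right).$$
Hence $|\langle\Phi_I(\omega+ixu)\rangle_u|\le Ce^{|I|/2}$. Here and below $C$ denotes constants independent of $N$.

At most $|\Lambda|$ elements of $I$ lie in $\Lambda$, so $\sum_{|I|=k}a_I^2\le Ck^{|\Lambda|}\kappa^k/k!$ for $k\ge1$. The terms of (4) with $|I|=k$ therefore have total mean square at most

$$C\,(eR^2)^k\,(k+1)!\;k^{|\Lambda|}\kappa^k/k!\;\le\; C'k^{|\Lambda|+1}2^{-k}. \tag{6}$$

For fixed $k$, the family $(a_I)_{|I|=k}$ converges in $\ell^2$, and each $\langle\Phi_I\rangle_u$ converges boundedly. Together with (6), this gives convergence of $f$ in mean square, with a bound uniform on the polydisc. By Cauchy's formula, the supremum of the error on any smaller polydisc also tends to zero in mean square.

3\) To treat $K$, let $e$ be a unit vector in channel space, real if $\beta=1$. Add a level $\varepsilon_0=1$ to $H$. Border $V$ with the column $We$ and an independent Gaussian entry $V_{00}$. The bordered matrix is again Gaussian of the same class. By the Schur complement formula, the function (2) of the enlarged system is

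$$f^+=\left(1-\omega+xV_{00}+x^2\,e^\dagger Ke\right)f. \tag{7}$$

Step 2 applies to both $f^+$ and $f$, so $x^2f\,e^\dagger Ke$ converges. The maximum principle removes the factor $x^2$, and finitely many vectors $e$ determine $fK$. For random $H$ we use Skorokhod's representation of convergence in law. This proves (ii)$\Rightarrow$(iii).

Lorentzian matrices have Lorentzian inverses and Lorentzian diagonal blocks [7]. For the Lorentzian ensemble with fixed $W$, the matrix $K(0,0)$ is thus exactly Lorentzian. This identifies its law in the universal limit and proves (iii)$\Rightarrow$(i).

4\) For the converse we average over $W$, as in [8]:

$$\Big\langle e^{-i\sum_ct_cK_{cc}(0,0)}\Big\rangle=\Big\langle\prod_{c=1}^Mh(t_c)\Big\rangle,\qquad h(t)=\prod_n(1-2ita_n/\beta)^{-\beta/2}. \tag{8}$$

We have $|h|\le1$ and $h(-t)=\overline{h(t)}$. Since $M$ is arbitrary, (i) fixes the limits of all mixed moments of the bounded variables $h(t)$. Their joint laws therefore have the same limit as for the Lorentzian ensemble, and in this limit $h(t)\ne0$.

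The inequality $|h(t)|^{-4/\beta}\ge1+4t^2\|a\|^2/\beta^2$ then shows that $\|a\|$ is tight. Given $H$, the variable $K_{11}(0,0)+p$ has mean zero and variance $2\|a\|^2/\beta$, so $p$ is tight too. Along a subsequence, $(p,a,\|a\|^2)$ converges in law, coordinatewise, to some $(p,a,\|a\|^2+b)$ with $b\ge0$. The ordering gives $|a_n|\le\|a\|/\sqrt{|n|}$, so the cubic and higher terms of $\ln h$ have uniformly small tails. Consequently

$$h(t)\to e^{ipt-bt^2/\beta}\prod_n(1-2ita_n/\beta)^{-\beta/2}e^{-ita_n}. \tag{9}$$

The function (9) determines $(p,a,b)$: the zeros of the entire function $h^{-2/\beta}$ give $a$, and the remaining exponent gives $p$ and $b$. Hence the law of $(p,a,b)$ is that of Dyson's process, with $b=0$. Coordinatewise convergence together with convergence of norms is convergence in $\ell^2$. This proves (i)$\Rightarrow$(ii).

The parameters $(p,a,b)$ are those of Olshanski and Vershik [16]. This step is a finite-$N$ counterpart of the ergodic decomposition of the infinite Lorentzian matrix, found for $\beta=2$ by Borodin and Olshanski and by Qiu [17].

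5\) It remains to control the zeros of the limit. For real $x$, Hurwitz's theorem shows that $f(\cdot,x)$ has only real zeros or vanishes identically. We claim that, given $(p,a)$, the closed set $Z=\{x\in\mathbb R:f(i,x)=0\}$ is almost surely empty.

Adding to $V$ a Hermitian matrix $B$ of rank $r$ changes $|f(i,x)|$ by a factor between $(1+|x|\|B\|)^{-r}$ and $(1+|x|\|B\|)^{r}$. This holds at finite $N$ and hence in the limit. So $Z$ is unchanged when finitely many entries of $V$ are resampled. By the zero–one law, $Z$ meets any given closed interval with probability 0 or 1.

If the claim failed, bisection would give a deterministic $x_0$ with $f(\cdot,x_0)\equiv0$ almost surely. The mean of (4) would then give $\langle\Phi_\emptyset(\omega+ix_0u)\rangle_u=0$ for all $\omega$. Setting $\omega=x_0u'$ and averaging over $u'$ yields $\Phi_\emptyset(0)=0$. This contradicts $\Phi_\emptyset(0)=1$.

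For fixed real $x$ the zeros are thus discrete, so $\mathrm{Prob}[f(\omega,x)=0]$ vanishes for almost every $\omega$. A constant shift of $H$ preserves (ii), so in the universal limit this probability does not depend on $\omega$, and it vanishes for every $\omega$. Therefore $K=fK/f$ and its derivatives converge at any fixed real points. This completes the proof of Result A.

We note one consequence for later use. Between two real points $(\omega_1,x_1)$ and $(\omega_2,x_2)$, the number of eigenvalues of $H+xV$ below $\omega$ changes by $-1/\pi$ times the increment of $\arg f$ along the broken line
$$(\omega_1,x_1)\to(i,x_1)\to(i,x_2)\to(\omega_2,x_2).$$
The limit of $f$ almost surely has no zeros on this line, so the change converges jointly with $f$.

Result A shows that, for generic channels, Poisson's kernel at one energy for all $M$ already fixes every energy and parametric correlation. It also shows what must be added to Brouwer's conjecture. Adding $k$ levels at each of the points $\pm\sqrt k$, with $k\to\infty$, leaves the local statistics intact. But it violates (3), and so destroys (i).

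The argument is not restricted to Dyson's process. Any limiting law of $(p,a)$ in $\mathbb R\times\ell^2$ determines the limit of $(f,fK)$, and is itself determined by the laws of $K(0,0)$ for all $M$. For instance, if the first sum in (3) tends to a constant $p_0$, a shift of $u$ in (4) and (7) shows that $K(\omega,x)$ becomes $K(\omega+p_0x^2,x)-p_0$.

Two channels already distinguish uncorrelated levels from Dyson's. For $\beta=2$ and uncorrelated levels, (8) gives $\langle e^{it(K_{11}-K_{22})}\rangle=e^{-|t|}$. The Lorentzian law gives $(1+|t|)e^{-2|t|}$ instead [8].

We now turn to individual phase shifts. From here on $\beta=2$ and $H$ has a simple spectrum. Almost surely, for no real $x$ is an eigenvector of $H+xV$ orthogonal to all channels, since that imposes at least two real conditions on one parameter. So $S$ is continuous. We list all its real eigenphases in increasing order as continuous functions $\theta_j(\omega,x)$, $j\in\mathbb Z$, with $\theta_{j+M}=\theta_j+2\pi$. The net number of phase shifts that pass from below $\theta$ to above $\theta'$ is

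$$\begin{aligned}J(\theta,\theta')={}&\#\{j:\theta_j(0,0)\le\theta,\ \theta_j(\omega,x)>\theta'\}\\&-\#\{j:\theta_j(0,0)>\theta,\ \theta_j(\omega,x)\le\theta'\}.\end{aligned} \tag{10}$$

Exactly $(J+l)_+=\max(J+l,0)$ labels satisfy both $\theta_j(0,0)\le\theta$ and $\theta_{j+l}(\omega,x)>\theta'$. Hence, in the sense of distributions, the joint density of two labelled phase shifts is

$$\rho_l(\theta,\theta')\equiv\Big\langle\sum_j\delta\big(\theta-\theta_j(0,0)\big)\,\delta\big(\theta'-\theta_{j+l}(\omega,x)\big)\Big\rangle=-\partial_\theta\partial_{\theta'}\langle(J+l)_+\rangle . \tag{11}$$

The case $l=0$ describes one phase shift followed continuously. The two $S$-matrices alone fix the phases only modulo $2\pi$, and the function studied in [4] involves only the sum $\sum_l\rho_l$.

Let $\varphi_c(\theta)$ be the continuous branch of $\arctan[\gamma_c^{-1}\tan(\theta/2)]$ with $\varphi_c(0)=0$. Write
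$$\varphi_c(\theta')-\varphi_c(\theta)=\delta_c+\pi r_c,\qquad |\delta_c|<\pi/2,\qquad r_c\in\mathbb Z,\qquad r=\sum_cr_c .$$
We exclude the angles for which some $|\delta_c|=\pi/2$, or $\theta$ or $\theta'$ is a multiple of $2\pi$. They have measure zero and do not affect (11). With independent exponential variables $\eta_c$ of unit mean, define

$$Y=xu-\omega+\sum_{c=1}^M\eta_c\tan\delta_c,\qquad g(\lambda)=\langle e^{i\lambda Y}\rangle=\frac{e^{-i\omega\lambda-x^2\lambda^2/2}}{\prod_c(1-i\lambda\tan\delta_c)}, \tag{12}$$

$$G_s(\lambda)=(s^{-1}-1)\langle e^{i\lambda Y}1_{Y>0}\rangle-(s-1)\langle e^{i\lambda Y}1_{Y<0}\rangle .$$

**Result B.** *Let $\beta=2$ and let the conditions of Result A hold. Then $J$ converges in law, and its limit has the generating function*

$$\langle s^J\rangle=s^{-r}\det(1+\mathcal V_s),\qquad \mathcal V_s(\lambda,\lambda')=\frac{G_s(\lambda)-G_s(\lambda')}{2\pi i\,(\lambda-\lambda')\,g(\lambda')}, \tag{13}$$

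*where $s\neq0$ and the Fredholm determinant is taken on $[-1,1]$. The densities $\rho_l$ converge weakly to (11) evaluated with this law.*

For $\theta=\pi$, the integer $J$ compares the level counts of a closed system before and after a perturbation. Determinants of this kind for level counts are due to Smolyarenko and Simons [11], and the operator method of step 3 below is close to theirs. What we add is the law for phase shifts at any two angles and any couplings, with a proof of the limit for every Hamiltonian obeying (ii).

1\) We first rewrite $J$ as a difference of level counts. For a diagonal matrix $\psi$ put
$$f_\psi=f\det(\sin\psi+K\cos\psi),\qquad H_\psi=H-W\cot\psi\,W^\dagger .$$
Up to a constant, $f_\psi$ is the characteristic polynomial of $H_\psi+xV$. By (1), $e^{i\theta}$ is an eigenvalue of $S$ exactly when $f_{\varphi(\theta)}=0$, with the same multiplicity.

For $0<\psi_c<\pi$, let $n_\psi(\omega,x)$ be the number of eigenvalues of $H_\psi+xV$ below $\omega$. Extend it to all $\psi$ by subtracting 1 whenever a component grows by $\pi$. This compensates the eigenvalue that passes through infinity. Then $n_{\varphi(\theta)}$ drops by one each time $\theta$ passes a phase shift. So $n_{\varphi(\theta)}+\max\{j:\theta_j\le\theta\}$ does not depend on $\theta$. For generic $\theta$ it is locally constant in $(\omega,x)$, hence it is constant. With $\varphi=\varphi(\theta)$ and $\varphi'=\varphi(\theta')$ we obtain

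$$J=n_{\varphi'}(\omega,x)-n_\varphi(0,0). \tag{14}$$

2\) We show that the limiting law of (14) depends only on $\varphi'-\varphi$. This is a form of Wigner's invariance, and we derive it from the circular ensemble as in [6].

Take the Lorentzian ensemble, with $W$ equal to $\sqrt N$ times the first $M$ columns of the unit matrix. Put
$$\zeta=\frac{N+i\omega}{N-i\omega},\qquad D_\psi=\mathrm{diag}(-e^{-2i\psi},1_{N-M}),\qquad \tilde K=\Big(1+\frac{\omega^2}{N^2}\Big)K(\omega,0)-\frac{\omega}{N}.$$
Then $i\tilde K$ is the upper $M\times M$ block of $(1+\zeta U)(1-\zeta U)^{-1}$. The determinant formula for a rank-$M$ perturbation gives

$$f(\omega,0)\det(\sin\psi+\tilde K\cos\psi)=\prod_c(-ie^{i\psi_c})\,\Big(1-\frac{i\omega}N\Big)^N\frac{\det(1-\zeta UD_\psi)}{\det(1-U)}. \tag{15}$$

The left side has the same limit as $f_\psi(\omega,0)$. Convergence holds on circles avoiding the zeros of $f(\cdot,0)$, and inside them by the maximum principle. A shift $\psi\to\psi+\alpha$ replaces $U$ by $U\,\mathrm{diag}(e^{-2i\alpha},1)$, which has the same law. In the universal limit we therefore have, jointly in $\psi$ and $\omega$,

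$$f_{\psi+\alpha}(\omega,0)\big/f_{\pi/2+\alpha}(0,0)\ \overset{\text{law}}{=}\ f_\psi(\omega,0). \tag{16}$$

Now split $J=J_0+J_1$. The first part, $J_0=n_{\varphi'}(\omega,0)-n_\varphi(0,0)$, is a signed count of zeros of $f_\psi(\cdot,0)$. One first moves $\psi$ from $\varphi$ to $\varphi'$ at zero energy, one component at a time, and then moves the energy from $0$ to $\omega$. The second part, $J_1=n_{\varphi'}(\omega,x)-n_{\varphi'}(\omega,0)$, is given by an increment of $\arg f_{\varphi'}$ along a broken line.

Given $H$ and $W$, the law of $J_1$ depends only on the spectrum of $H_{\varphi'}$. The data $(p,a)$ of this spectrum converge in $\mathbb R\times\ell^2$ along with $f_{\varphi'}(\cdot,0)$. Indeed, $-p$ is the logarithmic derivative at zero, the zeros converge by Hurwitz's theorem, and the tail of $a$ is controlled by interlacing with $H$. By (16), the limit is again Dyson's.

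Steps 2 and 5 of the previous proof thus apply to $H_{\varphi'}$, and almost surely no end point of these counts is a zero. Hence $J$ converges in law, jointly for any finite set of angles. Its limiting law is a functional of the law of the family $f_\psi(\cdot,0)$. This functional ignores a common normalization and commutes with shifts of $\psi$. By (16) it depends only on $\varphi'-\varphi$.

3\) We may now take $H$ from the GUE and set $\varphi_c=\pi/2$, $\varphi'_c=\pi/2+\delta_c$. The integers $r_c$ supply the factor $s^{-r}$. Then $J$ is the number of negative eigenvalues of
$$H+(xV-\omega)+\sum_c\tan\delta_c\,w_cw_c^\dagger$$
minus that of $H$, where $w_c$ are the columns of $W$.

To the $M+1$ added terms we associate the variables $Y_0=xu-\omega$ and $Y_c=\eta_c\tan\delta_c$, and the operators $(T_cF)(v)=\langle F(v+Y_c)\rangle$. It is known [18] that adding one such term turns ordered eigenvalues $\varepsilon$ into ordered eigenvalues $y$ with density
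$$\det[q(y_m-\varepsilon_n)]\prod_{m>n}\frac{y_m-y_n}{\varepsilon_m-\varepsilon_n},$$
where $q$ is the density of the corresponding $Y_c$. By Andréief's identity, for $j=0,\dots,N-1$,

$$\left\langle\frac{\det[F_j(y_n)]}{\det[y_n^{\,j}]}\right\rangle=\frac{\det[(T_cF_j)(\varepsilon_n)]}{\det[\varepsilon_n^{\,j}]}. \tag{17}$$

This is trivially true when $Y_c$ is constant. By iteration it holds for the whole perturbation, with $T=T_0T_1\cdots T_M$ in place of $T_c$.

Let $P_j$ be the orthonormal polynomials for the weight $\mu(v)=e^{-v^2/2N}$. Let $\chi(v)=s$ for $v<0$ and $\chi(v)=1$ otherwise. On polynomials, $T$ is invertible and preserves leading terms. Insert $F_j=\chi T^{-1}P_j$ in (17), divide by $\prod_n\chi(\varepsilon_n)$, and average over the GUE. Andréief's identity gives the exact formula

$$\langle s^J\rangle=\det\Big[\delta_{ij}+\int\mu\,P_i\,\mathcal BP_j\,dv\Big],\qquad \mathcal B=\chi^{-1}(T\chi T^{-1}-\chi). \tag{18}$$

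This is the Fredholm determinant of the kernel $[\mathcal B\,\Pi_N(\cdot,v')](v)$, where $\Pi_N(v,v')=\sum_{j<N}P_j(v)P_j(v')\mu(v')$.

4\) To take the limit we need two bounds. Comparing Taylor coefficients with those of $\cosh(\sqrt j\,y)$ and $\sinh(\sqrt j\,y)$ gives, for the Hermite polynomials,
$$|He_j(y)|^2\le C\,j!\,(j+1)^{-1/2}e^{2\sqrt j|y|}.$$
So $\sum_{j<N}|P_j(v)|^2\le Ce^{2|v|}$. Since the mean density is bounded, the Cauchy–Schwarz inequality gives $|\Pi_N(v,v')|\le Ce^{|v|}$ for complex $v$ and real $v'$. The classical limit $\Pi_N\to\sin(v-v')/[\pi(v-v')]$ then holds locally uniformly in complex $v$, by Vitali's theorem.

For the second bound put $Q_c=T_0\cdots T_{c-1}$, with $Q_0=1$, and write

$$T\chi T^{-1}-\chi=\sum_{c=0}^MQ_c\,(T_c\chi T_c^{-1}-\chi)\,Q_c^{-1}. \tag{19}$$

The inverses are $T_0^{-1}F(v)=\langle F(v+\omega+ixu)\rangle$ and $T_c^{-1}=1-\tan\delta_c\,\partial_v$. They preserve the class of entire functions bounded by $Ce^{|v|}$.

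For $c\ge1$, the bracket in (19) maps $F$ to $(1-s)\tan\delta_c\,F(0)\,q(-v)$, which decays exponentially. For $c=0$, the bracket involves only the event $|Y_0|\ge|v|$, and its result also decays exponentially. The operators $Q_c$ preserve exponential decay at a small enough rate $\nu>0$.

Our kernel is therefore bounded by $Ce^{-\nu|v|}$, uniformly in $N$ and $v'$, and it converges pointwise. Hadamard's inequality justifies taking the limit term by term in the Fredholm series.

Write the sine kernel as $(2\pi)^{-1}\int_{-1}^1e^{i\lambda(v-v')}d\lambda$ and interchange the integrations in each term. We obtain the determinant on $[-1,1]$ with kernel
$$\frac1{2\pi g(\lambda')}\Big\langle\int dv\,\Big(\frac{\chi(v+Y)}{\chi(v)}-1\Big)e^{-i\lambda v+i\lambda'(v+Y)}\Big\rangle .$$
The bracket equals $s^{-1}-1$ for $-Y<v<0$, equals $s-1$ for $0<v<-Y$, and vanishes otherwise. Integrating over $v$ gives (13).

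The limit is analytic for $s\ne0$, so all moments of the limiting $J$ are finite. The double differences of $(J+l)_+$ in $\theta,\theta'$ are bounded on bounded sets of angles, uniformly in $N$. Joint convergence of $J$ therefore allows the limit to be taken in (11). This proves Result B.

Let us recover the formula of [4]. Put $s=e^t$ and expand $\mathcal V_s=t\mathcal V_1+t^2\mathcal V_2/2+\dots$. The first cumulant is
$$\langle J\rangle=\mathrm{Tr}\,\mathcal V_1-r=\frac1\pi\Big[\omega-\sum_c(\varphi'_c-\varphi_c)\Big],$$
and the second is $\mathrm{Tr}\,\mathcal V_2-\mathrm{Tr}\,\mathcal V_1^2$. Here $\mathrm{Tr}\,\mathcal V_2=(2\pi)^{-1}\int_{-1}^1d\lambda\,\langle|Y|e^{i\lambda Y}\rangle/g(\lambda)$.

Using $|Y|=\pi^{-1}\,\mathrm{p.v.}\!\int(1-e^{ikY})k^{-2}dk$, we find that both traces have the form
$$\frac1{2\pi^2}\int_{-1}^1d\lambda\ \mathrm{p.v.}\!\int d\lambda_1\,\frac{1-g(\lambda_1)/g(\lambda)}{(\lambda_1-\lambda)^2}.$$
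The variable $\lambda_1$ runs over $\mathbb R$ in $\mathrm{Tr}\,\mathcal V_2$ and over $[-1,1]$ in $\mathrm{Tr}\,\mathcal V_1^2$. Since $g(-\lambda)=\overline{g(\lambda)}$,

$$\mathrm{Var}\,J=\frac1{\pi^2}\,\mathrm{Re}\int_{-1}^1d\lambda\int_1^\infty d\lambda_1\,\frac{1-g(\lambda_1)/g(\lambda)}{(\lambda_1-\lambda)^2}. \tag{20}$$

The sum $\sum_l\rho_l$ equals $-\frac12\partial_\theta\partial_{\theta'}\langle J^2\rangle$, so its connected part is $-\frac12\partial_\theta\partial_{\theta'}\mathrm{Var}\,J$. For equivalent channels put $z_1=-\tan(\theta/2)$ and $z_2=-\tan(\theta'/2)$. Then $\tan\delta_c=\gamma(z_1-z_2)/(z_1z_2+\gamma^2)$, and the connected correlation function in these variables is

$$\frac{\partial_{z_1}\partial_{z_2}}{2\pi^2}\,\mathrm{Re}\int_{-1}^1\!d\lambda\int_1^\infty\!\frac{d\lambda_1}{(\lambda_1-\lambda)^2}\left\{e^{i\omega(\lambda_1-\lambda)-\frac{x^2}2(\lambda_1^2-\lambda^2)}\left[\frac{z_1z_2+\gamma^2+i\gamma(z_1-z_2)\lambda}{z_1z_2+\gamma^2+i\gamma(z_1-z_2)\lambda_1}\right]^M-1\right\}. \tag{21}$$

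This is the main result of [4], now proved for every Hamiltonian satisfying (ii).

The higher cumulants are needed to follow a single phase shift. For ideal coupling, $\gamma=1$, one has $\varphi_c=\theta/2$, so (13) depends only on $\vartheta=\theta'-\theta$. By (11), the increment $\vartheta$ of a phase shift chosen at random among the $M$ has the density

$$\mathcal P(\vartheta)=\frac{2\pi}M\,\frac{\partial^2}{\partial\vartheta^2}\oint_{|s|=2}\frac{ds}{2\pi i}\,\frac{s^{-r}\det(1+\mathcal V_s)}{(s-1)^2}. \tag{22}$$

As a check, set $x=0$ and $\vartheta=2\omega\tau$, and keep the first order in $\omega>0$. The contour integral becomes $(\omega/\pi)\langle(1-\tau\sum_c\eta_c)_+\rangle$. The density of $\tau$ is then $\tau^{-M-2}e^{-1/\tau}/M!$, which is the distribution of scaled phaseshift times found in [4]. Equation (22) extends it to finite changes of the energy and of the parameter.

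In conclusion, for generic channels the universality of all parametric correlations of the $S$-matrix is equivalent to Poisson's kernel at one energy for all $M$, and also to the spectral condition (ii). The necessity concerns the whole set of correlations; we do not claim that (21) alone implies (ii). For broken TRS, the same condition gives the joint distribution of labelled phase shifts through (11) and (13). The analogue of (13) with preserved TRS, and the case of channels correlated with the eigenfunctions of $H$, are not treated here.

---

[1] Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[2] P. A. Mello, P. Pereyra and T. H. Seligman, Ann. Phys. **161**, 254 (1985).

[3] J. J. M. Verbaarschot, H. A. Weidenmüller and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985).

[4] Y. V. Fyodorov and H.-J. Sommers, Phys. Rev. Lett. **76**, 4709 (1996).

[5] Y. V. Fyodorov, D. V. Savin and H.-J. Sommers, Phys. Rev. E **55**, R4857 (1997).

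[6] P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker, Waves Random Media **9**, 91 (1999).

[7] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[8] Y. V. Fyodorov, B. A. Khoruzhenko and A. Nock, J. Phys. A **46**, 262001 (2013).

[9] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[10] G. Hackenbroich and H. A. Weidenmüller, Phys. Rev. Lett. **74**, 4118 (1995); S. Mandt and M. R. Zirnbauer, J. Phys. A **43**, 025201 (2010).

[11] I. E. Smolyarenko and B. D. Simons, arXiv:cond-mat/0207456 and cond-mat/0303475; I. E. Smolyarenko, F. M. Marchetti and B. D. Simons, arXiv:cond-mat/0201543.

[12] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[13] R. Chhaibi, J. Najnudel and A. Nikeghbali, Invent. Math. **207**, 23 (2017); B. Valkó and B. Virág, Geom. Funct. Anal. **32**, 1160 (2022).

[14] M. Katori and H. Tanemura, Commun. Math. Phys. **293**, 469 (2010); T. Assiotis and F. Li, arXiv:2609.26386.

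[15] C. Bordenave, D. Chafaï and D. García-Zelada, Probab. Theory Relat. Fields **182**, 1163 (2022).

[16] G. Olshanski and A. Vershik, Amer. Math. Soc. Transl. Ser. 2 **175**, 137 (1996).

[17] A. Borodin and G. Olshanski, Commun. Math. Phys. **223**, 87 (2001); Y. Qiu, arXiv:1410.1167.

[18] K. Johansson, Commun. Math. Phys. **215**, 683 (2001); P. J. Forrester and E. M. Rains, arXiv:math-ph/0211042; M. Kieburg, arXiv:1710.09481.
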